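\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\leq_{\mathrm{cg}}}
\newcommand{\germ}{\leq_{\mathrm{germ}}}

\title{\bf The exact order governing transience and recurrence of sets for branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the pairs of supercritical offspring distributions $(\mu,\nu)$ such that, whatever the underlying Markov chain, all $\nu$-transient sets are $\mu$-transient, and we show that the same pairs are those for which all $\mu$-recurrent sets are $\nu$-recurrent. Hutchcroft (AIHP 2022) proved that it suffices for $\mu$ to precede $\nu$ in the germ order. We prove, with no moment assumption, that it is necessary and sufficient for this to hold after a concave change of variable. When one of the means is finite, we reduce this condition to an explicit inequality between Seneta--Heyde constants. It follows that two distributions of finite mean always have the same transient and recurrent sets if and only if the percolation probabilities of their Galton--Watson trees agree up to a constant factor. We also find the optimal constant in the comparison of the probabilities of visiting a set infinitely often.
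\end{abstract}

\section{Introduction}

Let $S$ be a countable set, let $P$ be a transition matrix on $S$, and let $\mu$ be a probability measure on $\{0,1,\ldots\}$ with mean $\bar\mu$. In the \textbf{branching Markov process} with offspring distribution $\mu$, a particle at $y$ is replaced after one unit of time by a $\mu$-distributed number of children, placed independently according to $P(y,\cdot)$, and different particles behave independently. Branching random walk is the case in which $P$ describes simple random walk on a graph. We write $B_n(y)$ for the number of particles at $y$ at time $n$, $|B_n|$ for the size of generation $n$, and $\bP^\mu_x$ for the law of the process started from one particle at $x$. Throughout the paper offspring distributions are \textbf{supercritical}, meaning that $1<\bar\mu\leq\infty$, so that the event $\Omega_\infty$ of survival has positive probability.

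For $A\subseteq S$, let $L(A)=\sum_{n\geq0}\sum_{y\in A}B_n(y)$. Following Hutchcroft \cite{H}, we call $A$ \textbf{$\mu$-transient} if $\bP_x^\mu(L(A)=\infty)=0$ for all $x\in S$, and \textbf{$\mu$-recurrent} if $\bP_x^\mu(L(A)=\infty\mid\Omega_\infty)=1$ for all $x\in S$. Questions about maximal displacements, intersections and limit sets can be phrased in these terms \cite[Section 3]{H}. The main theorem of \cite{H} gives a sufficient condition, satisfied for instance when $\bar\mu<\bar\nu$, for transience to pass from $\nu$ to $\mu$ and for recurrence to pass from $\mu$ to $\nu$. In this paper we find the necessary and sufficient condition.

The consequence that is easiest to state identifies the universality classes of the problem. Let $\theta_\mu(p)$ be the probability, averaged over the tree, that the root belongs to an infinite cluster of Bernoulli-$p$ bond percolation on a Galton--Watson tree with offspring distribution $\mu$.

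\begin{theorem}\label{thm:classes}
For supercritical offspring distributions $\mu$ and $\nu$ with finite means, the following are equivalent.
\begin{enumerate}
\item For every $P$, the $\mu$-transient sets and the $\nu$-transient sets coincide.
\item For every $P$, the $\mu$-recurrent sets and the $\nu$-recurrent sets coincide.
\item There is $C<\infty$ such that $C^{-1}\theta_\nu(p)\leq\theta_\mu(p)\leq C\theta_\nu(p)$ for all $p\in[0,1]$.
\end{enumerate}
\end{theorem}

We call $\mu$ and $\nu$ \textbf{equivalent} when the first two statements hold.

\begin{corollary}\label{cor:variance}
If $\nu$ is supercritical with finite variance, then $\mu$ is equivalent to $\nu$ if and only if $\mu$ has finite variance and $\bar\mu=\bar\nu$.
\end{corollary}

Percolation is itself an instance of our setting: if $S=\{0,1\}$, $P(1,1)=p$ and $0$ is absorbing, then $\bP^\mu_1(L(\{1\})=\infty)=\theta_\mu(p)$. One direction of Theorem~\ref{thm:classes} comes from the fact that these two-state chains are extremal among all chains.

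\begin{theorem}\label{thm:sharp}
Let $\mu$ and $\nu$ be supercritical offspring distributions and let $\kappa<\infty$. If $\theta_\mu(p)\leq\kappa\theta_\nu(p)$ for all $p\in[0,1]$, then
\[
\bP^\mu_x(L(A)=\infty)\leq\kappa\,\bP^\nu_x(L(A)=\infty)
\]
for every transition matrix $P$, every set $A$ and every starting state $x$.
\end{theorem}

\textbf{Earlier work.}
For $s\in[0,1]$ let
\[
f_\mu(s)=1-\sum_{k\geq0}\mu(k)(1-s)^k,
\]
and set $f_\mu(s)=f_\mu(1)$ for $s>1$. Building on the use of generating function orders by Johnson and Junge \cite{JJ}, Hutchcroft defined the \textbf{germ order}, in which $\mu\germ\nu$ means that $f_\mu\leq f_\nu$ near $0$. He proved \cite[Theorem 1.3]{H} that in this case $\nu$-transient sets are $\mu$-transient and $\mu$-recurrent sets are $\nu$-recurrent. Under the same hypothesis his proof gives the inequality of Theorem~\ref{thm:sharp} with some constant. Bertacchi and Zucca \cite{BZ1} extended the germ order and this theorem to reproduction laws that depend on the site, and developed applications in \cite{BZ2,BZ3}. In our setting their hypothesis reduces to Hutchcroft's. Since the germ order is antisymmetric, it cannot be applied in both directions to two distinct distributions.

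Corollary~\ref{cor:variance} has a close precedent in the theory of polar sets for trees with i.i.d.\ labels. Pemantle and Peres \cite{PP} showed by capacity estimates that Galton--Watson trees of equal mean and finite variance have the same polar sets, and indeed comparable hitting probabilities. Pemantle \cite{Pem} showed that the polar sets differ if exactly one variance is infinite. The corollary is the counterpart of these results for transience and recurrence. Our theorems also decide every case in which both variances are infinite.

\medskip
\textbf{The concave germ order.}
We write $\mu\cg\nu$ if there is a continuous, concave, nondecreasing function $h:[0,\eps]\to[0,\infty)$, for some $\eps>0$, that vanishes at $0$ and nowhere else and satisfies
\begin{equation}\label{eq:cg}
f_\mu(h(s))\leq h(f_\nu(s))\qquad\text{for all sufficiently small }s>0.
\end{equation}
We call this relation the \textbf{concave germ order}, although it is only a preorder. The germ order corresponds to the choice $h(s)=s$.

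It is desirable to have a test that does not involve an unknown function. Define
\[
s_0(\mu)=\tfrac12\theta_\mu(1),\qquad s_{n+1}(\mu)=f_\mu^{-1}(s_n(\mu)),\qquad m_n(\mu)=\frac{s_n(\mu)}{s_{n+1}(\mu)}\qquad(n\geq0).
\]
When $\bar\mu<\infty$, the numbers $1/s_n(\mu)$ are norming constants for $|B_n|$ in the theorem of Seneta \cite{Sen} and Heyde \cite{Hey}. The ratios $m_n(\mu)$ increase to $\bar\mu$, and we think of $m_n(\mu)$ as the effective mean in generation $n$. Our main result is the following.

\begin{theorem}\label{thm:main}
For supercritical offspring distributions $\mu$ and $\nu$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] For every $P$, all $\nu$-transient sets are $\mu$-transient.
\item[\textup{(b)}] For every $P$, all $\mu$-recurrent sets are $\nu$-recurrent.
\item[\textup{(c)}] $\mu\cg\nu$.
\end{enumerate}
If at least one of $\bar\mu$ and $\bar\nu$ is finite, they are also equivalent to
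\begin{enumerate}
\item[\textup{(d)}] There is an integer $K\geq0$ such that $m_n(\mu)\leq m_{n+K}(\nu)$ for all $n\geq0$.
\end{enumerate}
If $\sum_{k\geq1}\mu(k)k\log k<\infty$, they are also equivalent to
\begin{enumerate}
\item[\textup{(e)}] There is $C<\infty$ such that $\theta_\mu(p)\leq C\theta_\nu(p)$ for all $p\in[0,1]$.
\end{enumerate}
Whenever \textup{(c)} fails, there is a transition matrix admitting a set that is both $\mu$-recurrent and $\nu$-transient. If $\bar\nu<\infty$, it can be taken to be that of simple random walk on a locally finite tree.
\end{theorem}

The moment hypotheses attached to (e) and (d) cannot be dropped, as we show in Examples~\ref{ex:nonlinear} and~\ref{ex:infinite} respectively.

\begin{remark}
Condition (d) is also a statement about percolation. Let $r_\mu(p)\in\{0,1,\ldots,\infty\}$ be the smallest median of the distance from the root to the nearest infinite cluster, given that the tree is infinite. This distance is at most $n$ with unconditional probability $f_\mu^{\circ n}(\theta_\mu(p))$, where $f^{\circ n}$ denotes the $n$th iterate. Thus $r_\mu(p)\leq n$ if and only if $\theta_\mu(p)\geq s_n(\mu)$, which by \eqref{eq:theta} below holds if and only if $p\,m_n(\mu)\geq1$. Hence (d) says that $r_\nu(p)\leq r_\mu(p)+K$ for all $p$.
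\end{remark}

\section{Proof}

We first prove Theorem~\ref{thm:sharp}, which needs only a linear change of variable. We then prove the equivalence of (a), (b) and (c), and finally turn to the explicit criteria. We use $\wedge$ and $\vee$ for minimum and maximum, and refer to \cite[Chapter 5]{LP} for standard facts about Galton--Watson trees.

The function $f_\mu$ is continuous and concave on $[0,\infty)$, and strictly increasing on $[0,1]$. Put $\gamma_\mu(s)=f_\mu(s)/s$. Since
\begin{equation}\label{eq:gamma}
\gamma_\mu(s)=\sum_{k\geq0}\mu((k,\infty))(1-s)^k\qquad(0<s\leq1),
\end{equation}
the function $\gamma_\mu$ decreases strictly and continuously from $\bar\mu$ to $0$ on $(0,\infty)$. As $\theta_\mu(p)$ is the largest solution of $\theta=f_\mu(p\theta)$, we have for $s>0$ and $0<p\leq1$ that
\begin{equation}\label{eq:theta}
s\leq p\,\theta_\mu(p)\iff p\,\gamma_\mu(s)\geq1,
\end{equation}
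with equality on one side exactly when there is equality on the other. In particular $f_\mu(s)>s$ for $0<s<\theta_\mu(1)$. It follows that $s_n(\mu)\downarrow0$ and that $1<m_n(\mu)=\gamma_\mu(s_{n+1}(\mu))\uparrow\bar\mu$.

We will also use the following observation from \cite[Section 2]{H}:
\begin{equation}\label{eq:zeroone}
A\text{ is $\mu$-recurrent}\iff\inf_{x\in S}\bP^\mu_x(L(A)=\infty)>0.
\end{equation}
The forward implication is clear. If the infimum is $c>0$, then $\bP_x^\mu(L(A)<\infty)\leq\bE_x^\mu[(1-c)^{|B_n|}]$, and the right side tends to the extinction probability because $|B_n|\to\infty$ almost surely on $\Omega_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $C>\kappa$. Given $0<s\leq\theta_\nu(1)$, let $p=1/\gamma_\nu(s)\in(0,1]$. Then $p\theta_\nu(p)=s$ by \eqref{eq:theta}, so $p\theta_\mu(p)<Cs$, and hence $\gamma_\mu(Cs)<1/p=\gamma_\nu(s)$. By continuity there is $s_*\leq1$, with either $s_*>\theta_\nu(1)$ or $s_*=1$, such that
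\begin{equation}\label{eq:linear}
f_\mu(Cs)<Cf_\nu(s)\qquad\text{for all }0<s\leq s_*.
\end{equation}
For $0<\eps<1$ let $u(x)=1-\bE^\nu_x[(1-\eps)^{L(A)}]$. Replacing $A$ by $S$ gives an upper bound on $u$ that does not depend on $x$ and tends to $\theta_\nu(1)$ as $\eps\downarrow0$. Take $\eps$ small enough that $u\leq s_*$ everywhere and that the positive number $\delta=\eps(C-f_\mu(Cs_*))$ is less than $1$. Conditioning on the first generation gives $u=(1-\eps\one_A)f_\nu(Pu)+\eps\one_A$, and so
\[
Cu\geq(1-\eps\one_A)f_\mu(P(Cu))+C\eps\one_A\geq f_\mu(P(Cu))+\delta\one_A.
\]
Let $L_n(A)$ count the visits to $A$ strictly before time $n$, and put $v_n(x)=1-\bE^\mu_x[(1-\delta)^{L_n(A)}]$. Then $v_0=0$ and $v_{n+1}\leq f_\mu(Pv_n)+\delta\one_A$, so $v_n\leq Cu$ for all $n$ by induction. Therefore $\bP^\mu_x(L(A)=\infty)\leq\lim_nv_n(x)\leq Cu(x)$. Let $\eps\downarrow0$ and then $C\downarrow\kappa$.
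\end{proof}

A concave change of variable works as well as a linear one, by Jensen's inequality. Call $H:[0,1]\to[0,1]$ a \textbf{comparison function} for $(\mu,\nu)$ if it is continuous, concave and nondecreasing, with $H(0)=0$, $H(1)=1$, and $f_\mu\circ H\leq H\circ f_\nu$ on all of $[0,1]$. For such a function, $H(s)/s$ is nonincreasing and at least $1$. The truncation in the next proof plays the same role as the truncated recursion of \cite[Lemma 2.3]{H}.

\begin{lemma}\label{lem:sufficient}
If $\mu\cg\nu$, then there is a comparison function $H$ for $(\mu,\nu)$. If \eqref{eq:cg} holds with $h$ linear, we can take $H(s)=1\wedge Cs$ for some $C$. Every comparison function satisfies
\begin{equation}\label{eq:compare}
\bP^\mu_x(L(A)=\infty)\leq H\bigl(\bP^\nu_x(L(A)=\infty)\bigr)
\end{equation}
for all $P$, $A$ and $x$.
\end{lemma}

\begin{proof}
Choose $0<\delta\leq\theta_\nu(1)$ such that \eqref{eq:cg} holds on $[0,\delta]$ and $h(\delta)\leq1$. Put $C=1/h(\delta)\geq1$ and $H(s)=Ch(s\wedge\delta)$. If $f_\nu(s)\geq\delta$, then $H(f_\nu(s))=1\geq f_\mu(H(s))$. Otherwise $s<\delta$, since $f_\nu(\delta)\geq\delta$, and the concavity of $f_\mu$ gives
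\[
f_\mu(H(s))\leq Cf_\mu(h(s))\leq Ch(f_\nu(s))=H(f_\nu(s)).
\]
This proves the first two claims.

Now let $H$ be any comparison function. If $u,v:S\to[0,1]$ satisfy $v\leq H(u)$, then Jensen's inequality gives
\begin{equation}\label{eq:jensen}
f_\mu(Pv)\leq f_\mu(H(Pu))\leq H(f_\nu(Pu)).
\end{equation}
Let $u^\mu_n(x)$ be the $\bP_x^\mu$-probability of visiting $A$ by time $n$. We have $u_0^\mu=\one_A$, and $u_{n+1}^\mu$ equals $1$ on $A$ and $f_\mu(Pu_n^\mu)$ off $A$. By \eqref{eq:jensen} and induction, $u^\mu_n\leq H(u_n^\nu)$ for all $n$. Next let $v_k^\mu(x)$ be the probability of visiting $A$ at some time $n\geq k$. Then $v_0^\mu=\lim_nu_n^\mu$ and $v_{k+1}^\mu=f_\mu(Pv_k^\mu)$, so in the same way $v_k^\mu\leq H(v_k^\nu)$ for all $k$. Letting $k\to\infty$ gives \eqref{eq:compare}.
\end{proof}

For the converse we consider the extremal function of the problem, in the spirit of Burkholder's method for martingale inequalities \cite{Bur}. A \textbf{pattern} is a finite set $W$ of finite words over an alphabet $\{1,\ldots,q\}$, where $q$ is part of the data and the empty word is allowed. Give the edges of a $\mu$-Galton--Watson tree independent uniform labels from this alphabet, and let $\pi_\mu(W)$ be the probability that some path descending from the root spells a word of $W$.

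\begin{lemma}\label{lem:patterns}
If $\mu\cg\nu$ fails, then there is $c>0$ such that for every $\eps>0$ some pattern $W$ has $\pi_\mu(W)\geq c$ and $\pi_\nu(W)\leq\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subseteq[0,1]^2$ be the set of all pairs $(\pi_\nu(W),\pi_\mu(W))$, and let $\mathcal C$ be its closed convex hull. The empty pattern gives $(0,0)\in\mathcal K$, and the pattern consisting of the empty word gives $(1,1)\in\mathcal K$.

Replacing $q$ by a multiple, and $W$ by its preimage under reduction of letters modulo $q$, changes neither probability. Hence every rational convex combination of points of $\mathcal K$ is the average of the points given by some patterns $W_1,\ldots,W_q$, not necessarily distinct, over the common alphabet $\{1,\ldots,q\}$. The pattern $W=\{iw:1\leq i\leq q,\ w\in W_i\}$ satisfies
\[
\pi_\mu(W)=f_\mu\Bigl(\frac1q\sum_{i=1}^q\pi_\mu(W_i)\Bigr),
\]
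and likewise for $\nu$. By continuity it follows that
\begin{equation}\label{eq:invariant}
(a,b)\in\mathcal C\quad\Longrightarrow\quad(f_\nu(a),f_\mu(b))\in\overline{\mathcal K}\subseteq\mathcal C.
\end{equation}
Define $H(a)=\max\{b:(a,b)\in\mathcal C\}$ for $a\in[0,1]$. This function is concave and upper semicontinuous, hence continuous. It satisfies $a\leq H(a)\leq1=H(1)$, so it is nondecreasing and positive on $(0,1]$. By \eqref{eq:invariant}, $f_\mu\circ H\leq H\circ f_\nu$. Since $\mu\cg\nu$ fails, we must have $H(0)>0$. Then $(0,f_\mu(H(0)))\in\overline{\mathcal K}$ by \eqref{eq:invariant}, and we take $c=f_\mu(H(0))/2$.
\end{proof}

We next place a sequence of these patterns one after another. A related construction in successive blocks of generations appears in \cite{Pem}.

\begin{lemma}\label{lem:necessary}
If $\mu\cg\nu$ fails, then for some $P$ there is a set that is $\mu$-recurrent and $\nu$-transient. If $\bar\nu<\infty$, we can take $P$ to be the transition matrix of simple random walk on a locally finite tree.
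\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:patterns} and let $t_1=0$. Given $t_k$, choose a pattern $W_k$, over an alphabet of size $q_k$, such that
\[
\pi_\mu(W_k)\geq c\qquad\text{and}\qquad\max_{0\leq j\leq t_k}f_\nu^{\circ j}(\pi_\nu(W_k))\leq2^{-k},
\]
and choose $t_{k+1}$ so that $t_{k+1}-t_k$ exceeds the length of every word in $W_k$. Let $T$ be a rooted tree in which each vertex at level $n$ has $d_n$ children, where $d_n$ is a positive multiple of $q_k$ for $t_k\leq n<t_{k+1}$. At each vertex of such a level, label the edges to the children by $1,\ldots,q_k$, using each label equally often. Let $A_k$ be the finite set of vertices $y$ with level in $[t_k,t_{k+1})$ for which the path to $y$ from its ancestor at level $t_k$ spells a word of $W_k$. Put $A=\bigcup_kA_k$.

First let $P$ move to a uniformly chosen child; we call the resulting process \emph{directed}. Started at level $n\leq t_k$, the directed $\nu$-process visits $A_k$ with probability $f_\nu^{\circ(t_k-n)}(\pi_\nu(W_k))\leq2^{-k}$. Each $A_k$ is visited only finitely often, so $A$ is $\nu$-transient by the Borel--Cantelli lemma. The corresponding probability for $\mu$ is at least $f_\mu^{\circ(t_k-n)}(c)\geq c\wedge\theta_\mu(1)$. By Fatou's lemma, infinitely many of the $A_k$ are visited with probability at least $c\wedge\theta_\mu(1)$, and $A$ is $\mu$-recurrent by \eqref{eq:zeroone}.

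Now suppose that $m=\bar\nu<\infty$, and let $P$ be simple random walk on $T$. A step from level $n$ is \emph{backward}, that is, towards the root, with probability at most $1/d_n$, and otherwise goes to a uniform child. Choose the $d_n$ so large that $d_n\geq8m^2(4m)^n$ for all $n$ and that, for each $k$, the $\mu$-process started at level $t_k$ has probability at most $c/2$ of making a backward step in its first $t_{k+1}-t_k$ generations. This is possible because the number of particles in these generations is finite and its law does not depend on the $d_n$.

By coupling with the directed process, the $\mu$-process started at level $t_k$ visits $A_k$ with probability at least $c/2$. Started at a lower level, it reaches level $t_k$ almost surely on $\Omega_\infty$, since an infinite line of descent chosen from the genealogy alone performs a simple random walk. By the strong Markov property it then visits $A_k$ with probability at least $c\theta_\mu(1)/2$ in total. As before, $A$ is $\mu$-recurrent.

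For the $\nu$-process, let $\phi(y)=(2m)^{-n}$ when $y$ is at level $n$. Then
\[
mP\phi(y)\leq\Bigl(\frac12+\frac{2m^2}{d_n}\Bigr)\phi(y)\leq\frac34\phi(y).
\]
From any starting vertex, the expected sum of $\phi$ over all particles of all generations is therefore at most $4$, and the expected number of visits to level $n$ is at most $4(2m)^n$. The expected number of backward steps is thus at most $\sum_n4m(2m)^n/d_n<\infty$. Call a particle a founder if it is the initial particle or was born with a backward step. There are finitely many founders almost surely, and every particle descends from a founder by forward steps only. The particles descending in this way from a given founder form a directed process with additional killing, and so visit $A$ finitely often almost surely. Hence $A$ is $\nu$-transient.
\end{proof}

We turn to condition (d). Its necessity follows by evaluating a comparison function along the sequence $s_n(\nu)$.

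\begin{lemma}\label{lem:ctod}
If $H$ is a comparison function for $(\mu,\nu)$, then there is $K\geq0$ such that
\[
s_{n+K}(\nu)\leq H(s_{n+K}(\nu))\leq s_n(\mu)\qquad\text{and}\qquad m_n(\mu)\leq m_{n+K}(\nu)
\]
for all $n\geq0$. In particular $\bar\mu\leq\bar\nu$.
\end{lemma}

\begin{proof}
Choose $K$ with $H(s_K(\nu))\leq s_0(\mu)$, and write $a_n=s_{n+K}(\nu)$ and $b_n=s_n(\mu)$. Since $f_\mu(H(a_{n+1}))\leq H(a_n)$ and $f_\mu(b_{n+1})=b_n$, induction gives $H(a_n)\leq b_n$ for all $n$. Recalling that $H(s)/s$ is nonincreasing and at least $1$, we obtain the first claim, and also
\[
m_n(\mu)=\gamma_\mu(b_{n+1})\leq\gamma_\mu(H(a_{n+1}))\leq\frac{H(a_n)}{H(a_{n+1})}\leq\frac{a_n}{a_{n+1}}=m_{n+K}(\nu).\qedhere
\]
\end{proof}

Sufficiency is more delicate. Condition (d) says that $b_n/a_n$ is nondecreasing, which does not imply that the points $(a_n,b_n)$ lie on a concave graph. We will correct the logarithmic slopes of an interpolating function to make it concave. The concavity of $f_\nu$ ensures that the correction costs no more than a bounded shift of indices, and the finiteness of $\bar\nu$ lets us compensate for this shift by multiplying by a constant.

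\begin{lemma}\label{lem:dtoc}
If $\bar\nu<\infty$ and condition \textup{(d)} holds, then $\mu\cg\nu$.
\end{lemma}

\begin{proof}
Write $m=\bar\nu$, $a_n=s_{n+K}(\nu)$ and $b_n=s_n(\mu)$, and set
\[
\alpha_n=\log\frac{a_n}{a_{n+1}}=\log\gamma_\nu(a_{n+1}),\qquad\beta_n=\log\frac{b_n}{b_{n+1}}=\log\gamma_\mu(b_{n+1}).
\]
Both sequences increase, and $0<\beta_n\leq\alpha_n\leq\log m$. Fix an integer $M\geq1$ with $e^{M\alpha_0}\geq1+m^2$, and partition $(0,a_{M+1}]$ into the intervals $I_j=(a_{j+M+2},a_{j+M+1}]$, $j\geq0$. We claim that
\begin{equation}\label{eq:regular}
\frac ts(\alpha_k-\alpha_j)\leq\alpha_{j+M}-\alpha_j\qquad\text{whenever }s\in I_j,\ t\in I_k\text{ and }t\leq s.
\end{equation}
Here necessarily $k\geq j$, and the claim is clear if $k\leq j+M$. Suppose that $k>j+M$. For $0<y<z$, the chord of $f_\nu$ between $y$ and $z$ has slope
\[
\gamma_\nu(z)-\frac{y}{z-y}\bigl(\gamma_\nu(y)-\gamma_\nu(z)\bigr),
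\]
and this slope is nonincreasing in $y$. Taking $z=a_{j+1}$ and comparing $y=a_{k+1}$ with $y=a_{j+M+1}$ yields
\[
\frac{a_{k+1}}{a_{j+1}}(e^{\alpha_k}-e^{\alpha_j})\leq\frac{e^{\alpha_{j+M}}-e^{\alpha_j}}{a_{j+1}/a_{j+M+1}-1}\leq\frac{e^{\alpha_{j+M}}-e^{\alpha_j}}{m^2}.
\]
The derivative of the exponential lies between $1$ and $m$ on $[0,\log m]$, so
\[
m\,\frac{a_{k+1}}{a_{j+1}}(\alpha_k-\alpha_j)\leq\alpha_{j+M}-\alpha_j.
\]
Finally $t/s\leq m\,a_{k+M+1}/a_{j+M+1}\leq m\,a_{k+1}/a_{j+1}$, because $(\alpha_n)$ is increasing and bounded by $\log m$. This proves \eqref{eq:regular}.

Define a nonnegative, nondecreasing function on $(0,a_{M+1}]$ by
\[
w(s)=\sup\Bigl\{t\Bigl(\frac{\alpha_k}{\beta_k}-1\Bigr):k\geq0,\ t\in I_k,\ t\leq s\Bigr\}.
\]
For $s,t,j,k$ as in \eqref{eq:regular}, the inequalities $\beta_j\leq\beta_k$ and $\beta_j\leq\alpha_j$ give
\[
\frac ts\Bigl(\frac{\alpha_k}{\beta_k}-1\Bigr)\leq\frac{(t/s)(\alpha_k-\alpha_j)+\alpha_j-\beta_j}{\beta_j}\leq\frac{\alpha_{j+M}}{\beta_j}-1.
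\]
Together with the choice $t=s$ in the supremum, this shows that
\begin{equation}\label{eq:w}
\frac{\alpha_j}{\beta_j}\leq\frac{s+w(s)}{s}\leq\frac{\alpha_{j+M}}{\beta_j}\qquad\text{for }s\in I_j.
\end{equation}

We show that \eqref{eq:cg} holds for the function
\[
h(s)=m^{M+2}\,b_0\exp\Bigl(-\int_s^{a_{M+1}}\frac{dt}{t+w(t)}\Bigr),\qquad0<s\leq a_{M+1}.
\]
It is positive and increasing, and extends continuously by $h(0)=0$ because $w(t)/t$ is bounded. It is locally absolutely continuous, with derivative $h(s)/(s+w(s))$ almost everywhere. For $r<s$, the monotonicity of $w$ gives
\[
\frac{h(s)}{h(r)}\leq\exp\int_r^s\frac{dt}{t+w(r)}=\frac{s+w(r)}{r+w(r)}\leq\frac{s+w(s)}{r+w(r)}.
\]
Thus the derivative is nonincreasing and $h$ is concave.

The lower bound in \eqref{eq:w} gives
\[
\int_{I_j}\frac{dt}{t+w(t)}\leq\frac{\beta_j}{\alpha_j}\,\alpha_{j+M+1}\leq\beta_j+\alpha_{j+M+1}-\alpha_j.
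\]
The sum of the right side over $0\leq j\leq n$ is at most $\log(b_0/b_{n+1})+(M+1)\log m$. Consequently
\begin{equation}\label{eq:hlower}
h(s)\geq m\,b_{n+1}\geq b_n\qquad\text{for }s\in I_n.
\end{equation}
Now let $s\in I_n$ with $n\geq1$. Then $f_\nu(s)\in I_{n-1}$ and $\log(f_\nu(s)/s)\geq\log\gamma_\nu(a_{n+M+1})=\alpha_{n+M}$. By the upper bound in \eqref{eq:w}, we have $t+w(t)\leq t\,\alpha_{n+M}/\beta_{n-1}$ throughout $I_n\cup I_{n-1}$. Using \eqref{eq:hlower} in the last step, we conclude that
\[
\log\frac{h(f_\nu(s))}{h(s)}=\int_s^{f_\nu(s)}\frac{dt}{t+w(t)}\geq\beta_{n-1}=\log\gamma_\mu(b_n)\geq\log\gamma_\mu(h(s)).
\]
This is \eqref{eq:cg}.
\end{proof}

The last lemma gives a condition under which comparison functions are bounded by linear ones.

\begin{lemma}\label{lem:bounded}
If $\mu\cg\nu$, $\bar\nu<\infty$ and $s_n(\mu)=O(s_n(\nu))$, then condition \textup{(e)} holds.
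\end{lemma}

\begin{proof}
Let $H$ be a comparison function. By Lemma~\ref{lem:ctod} and the bound $s_n(\nu)\leq\bar\nu^Ks_{n+K}(\nu)$, the ratio $H(s)/s$ is bounded along the sequence $s_{n+K}(\nu)\downarrow0$. Being nonincreasing, it is bounded on $(0,1]$, say by $C$. Applying \eqref{eq:compare} to the two-state chains gives $\theta_\mu(p)\leq H(\theta_\nu(p))\leq C\theta_\nu(p)$.
\end{proof}

When $\bar\mu<\infty$ we write $\psi_\mu(s)=\bar\mu-\gamma_\mu(s)$. For $0<s\leq1$ we have
\begin{equation}\label{eq:psi}
\psi_\mu(s)=\sum_{k\geq1}\mu(k)\sum_{j=0}^{k-1}\bigl(1-(1-s)^j\bigr),\quad\text{where}\quad k-\frac1s\leq\sum_{j=0}^{k-1}\bigl(1-(1-s)^j\bigr)\leq k(1\wedge ks).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (c), and take $H$ from Lemma~\ref{lem:sufficient}. Then (a) follows from \eqref{eq:compare} and $H(0)=0$. If $A$ is $\mu$-recurrent, then $H(\bP_x^\nu(L(A)=\infty))\geq\theta_\mu(1)$ for all $x$. Since $H$ is continuous at $0$, the set $A$ is $\nu$-recurrent by \eqref{eq:zeroone}, which proves (b). If (c) fails, the set given by Lemma~\ref{lem:necessary} violates both (a) and (b), and establishes the final assertions of the theorem.

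Lemma~\ref{lem:ctod} shows that (c) implies (d). The converse is Lemma~\ref{lem:dtoc} when $\bar\nu<\infty$. When $\bar\mu<\bar\nu=\infty$, condition (c) holds with $h(s)=s$.

Condition (e) implies (a) by Theorem~\ref{thm:sharp}. Finally, assume (c) and $\sum_k\mu(k)k\log k<\infty$. If $\bar\mu<\bar\nu$, then \eqref{eq:cg} holds with $h(s)=s$, and (e) follows from Lemma~\ref{lem:sufficient} applied to the two-state chains. Otherwise $\bar\mu=\bar\nu<\infty$ by Lemma~\ref{lem:ctod}. Since $s_n(\mu)\leq m_0(\mu)^{-n}$, it follows from \eqref{eq:psi} that, for some constant $C$,
\[
\sum_{n\geq0}\bigl(\bar\mu-m_n(\mu)\bigr)\leq\sum_{k\geq1}k\mu(k)\sum_{n\geq1}\bigl(1\wedge ks_n(\mu)\bigr)\leq C\sum_{k\geq1}k\mu(k)(1+\log k)<\infty.
\]
Hence $s_n(\mu)=O(\bar\mu^{-n})$. As $s_n(\nu)\geq s_0(\nu)\bar\nu^{-n}$, Lemma~\ref{lem:bounded} gives (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
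By Theorem~\ref{thm:main}, each of the first two statements holds if and only if both $\mu\cg\nu$ and $\nu\cg\mu$. In that case Lemma~\ref{lem:ctod} gives $s_n(\nu)\leq\bar\nu^Ks_n(\mu)$, and by symmetry $s_n(\mu)=O(s_n(\nu))$. Two applications of Lemma~\ref{lem:bounded} then give the third statement. The third statement implies the first by Theorem~\ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
Equivalent distributions have the same mean, by Theorem~\ref{thm:main} and Lemma~\ref{lem:ctod}. For any $\mu$ and $\nu$ with the same finite mean,
\begin{equation}\label{eq:psitest}
\text{(e) holds}\iff\text{there is $C>0$ such that }\psi_\nu(s)\leq\psi_\mu(Cs)\text{ for all small }s>0.
\end{equation}
Indeed, the inequality on the right says that $f_\mu(Cs)\leq Cf_\nu(s)$, so the two implications follow from \eqref{eq:linear} and Lemma~\ref{lem:sufficient}. By \eqref{eq:psi} and monotone convergence, $\psi_\mu(s)/s\to\sum_k\binom k2\mu(k)\in(0,\infty]$ as $s\downarrow0$. If $\nu$ has finite variance, the right side of \eqref{eq:psitest} therefore holds for both $(\mu,\nu)$ and $(\nu,\mu)$ exactly when $\mu$ has finite variance. Now apply Theorem~\ref{thm:classes}.
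\end{proof}

\section{Examples}

\begin{example}[Heavy tails]
Fix a finite mean. By \eqref{eq:gamma},
\[
\psi_\mu(s)=\sum_{k\geq1}\mu((k,\infty))\bigl(1-(1-s)^k\bigr).
\]
If $\mu((k,\infty))$ is of order $k^{-\alpha}$ with $1<\alpha<2$, then $\psi_\mu(s)$ is of order $s^{\alpha-1}$. By \eqref{eq:psitest} and Theorem~\ref{thm:classes}, two such distributions are equivalent if and only if they have the same exponent $\alpha$. The constants in the tail play no role.

Suppose instead that $\mu((k,\infty))\sim c_\mu k^{-1}(\log k)^{-1-\beta}$ with $\beta,c_\mu>0$. Splitting the sum at $k=1/s$ gives $\psi_\mu(s)\sim(c_\mu/\beta)(\log(1/s))^{-\beta}$, and this asymptotic is unchanged when $s$ is multiplied by a constant. If $\nu$ has the same mean and the same $\beta$, with $0<c_\nu<c_\mu$, then $\mu\germ\nu$ but the two are not equivalent. By Theorem~\ref{thm:main}, some set of vertices in a locally finite tree is $\nu$-recurrent and $\mu$-transient. Thus the constant in the tail matters here, even when $\beta>1$ and both distributions have a finite $k\log k$ moment.
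\end{example}

\begin{example}[Linear changes of variable are not enough]\label{ex:nonlinear}
We construct $\mu$ and $\nu$ of mean $2$ that satisfy (d) but not (e). Let $100\leq N_1<N_2<\cdots$ be integers to be chosen, and let $N_k'=8^kN_k$ and $\eta_k=4^{-k}$. Set $\mu(N_k)=2\eta_k/N_k$ and $\nu(N_k')=\eta_k/N_k'$ for $k\geq1$, and put the remaining mass of each measure on $\{1,2\}$ so that its mean is $2$. Then $s_0(\mu)=s_0(\nu)=1/2$ and $\nu(2)\geq2/3$, so that $m_n(\nu)\geq4/3$ for all $n$ by \eqref{eq:gamma}. For every $k\geq1$ and $0<s\leq1$, \eqref{eq:psi} gives
\begin{align*}
\tfrac83\eta_k\bigl(1-(N_ks)^{-1}\bigr)&\leq\psi_\mu(s)\leq\tfrac23\eta_k+2N_ks,\\
\tfrac43\eta_k\bigl(1-(N_k's)^{-1}\bigr)&\leq\psi_\nu(s)\leq\tfrac13\eta_k+2N_k's.
\end{align*}
At $p=1/(2-\eta_k)$, these bounds and \eqref{eq:theta} give $p\theta_\mu(p)\geq\eta_k/(6N_k)$ and $p\theta_\nu(p)\leq4/N_k'$. Hence $\theta_\mu(p)/\theta_\nu(p)\geq2^k/24$, and (e) fails.

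For $k\geq2$, let $i_k$ be the first $n$ with $m_n(\mu)\geq2-2\eta_k$, and let $j_k$ be the first $n$ with $m_n(\nu)\geq2-\eta_k/2$. The lower bound on $\psi_\mu$ forces $s_{i_k+1}(\mu)\leq4/N_k$. The upper bound on $\psi_\nu$, used with indices $k-1$ and $k$, shows that $m_n(\nu)\geq2-\frac32\eta_k$ once $s_{n+1}(\nu)\leq\eta_k/(12N_{k-1}')$, and that $n\geq j_k$ once $s_{n+1}(\nu)\leq\eta_k/(12N_k')$. Therefore
\[
i_k\geq\frac{\log N_k}{\log(2-2\eta_k)}-C_k\qquad\text{and}\qquad j_k\leq\frac{\log N_k}{\log(2-\frac32\eta_k)}+C_k,
\]
where $C_k$ depends only on $k$ and $N_{k-1}$. We can thus choose the $N_k$ successively so that $j_k\leq i_k$ for all $k\geq2$. For $i_k\leq n<i_{k+1}$ we then have $m_n(\mu)<2-\eta_k/2\leq m_n(\nu)$, so (d) holds with $K=i_2$.
\end{example}

\begin{example}[Two infinite means]\label{ex:infinite}
We construct $\mu$ and $\nu$ that satisfy (d) but not (c). Let $\mu$ have probability generating function $1-\sqrt{1-t}$, so that $f_\mu(s)=\sqrt s$ on $[0,1]$ and $m_n(\mu)=2^{2^n}$. Let $x_0=2$, and for $k\geq1$ let
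\[
\ell_k=2^{3^k},\qquad n_k=3^k-3^{k-1},\qquad x_k=x_{k-1}+n_k\ell_k.
\]
Let $\nu$ give mass $2^{1-x_{k-1}}$ to the integer $2^{x_{k-1}+\ell_k}$ for each $k\geq1$, and its remaining mass to $0$. Put $G(x)=-\log_2f_\nu(2^{-x})$ for $x\geq0$. The bounds $\frac12(1\wedge Ns)\leq1-(1-s)^N\leq1\wedge Ns$ give $2^{-x_{k-1}}\wedge2^{\ell_k}s\leq f_\nu(s)\leq4(2^{\ell_k}s+2^{-x_k})$, and hence
\begin{equation}\label{eq:G}
\bigl[x_k\wedge(x-\ell_k)\bigr]-3\leq G(x)\leq x_{k-1}\vee(x-\ell_k)\qquad\text{for all }k\geq1\text{ and }x\geq0.
\end{equation}

Choose $K$ with $s_K(\nu)\leq2^{-x_0}$. The upper bound in \eqref{eq:G} gives $G^{\circ n_k}(x_k)\leq x_{k-1}$ for $k\geq1$ and $G(x_k+\ell_{k+1})\leq x_k$ for $k\geq0$. As $n_1+\cdots+n_k=3^k-1$, it follows for all $k\geq0$ that $s_{K+3^k}(\nu)\leq2^{-x_k-\ell_{k+1}}$, and so
\[
m_{K+3^k-1}(\nu)\geq\gamma_\nu(2^{-x_k-\ell_{k+1}})\geq2^{\ell_{k+1}}=m_{3^{k+1}}(\mu).
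\]
By monotonicity, $m_n(\mu)\leq m_{n+K}(\nu)$ whenever $3^k-1\leq n\leq3^{k+1}$. This proves (d).

Suppose that $H$ is a comparison function for $(\mu,\nu)$, and put $F(x)=-\log_2H(2^{-x})$. Then $F$ is nondecreasing, is $1$-Lipschitz, tends to infinity, and satisfies $F\geq2F\circ G$. Let $y_k=F(x_k-3)$ for $k\geq1$. Since $G(x_k+\ell_k)\geq x_k-3$, we have
\[
2y_k\leq F(x_k+\ell_k)\leq y_k+\ell_k+3,
\]
so $y_k/\ell_k$ is bounded. On the other hand, let $z_i=x_k+\ell_k+i(\ell_{k+1}+3)$ for $0\leq i\leq n_{k+1}$. The last of these points is $x_{k+1}+\ell_k+3n_{k+1}$. When $k$ is large, the lower bound in \eqref{eq:G} with index $k+1$ gives $G(z_i)\geq z_{i-1}$ for $1\leq i\leq n_{k+1}$. Thus $F(z_{n_{k+1}})\geq2^{n_{k+1}}F(z_0)\geq2\ell_k^2y_k$. The Lipschitz property now gives
\[
y_{k+1}\geq2\ell_k^2y_k-(\ell_k+3n_{k+1}+3)\geq\tfrac32\ell_k^2y_k
\]
for all large $k$. Since $\ell_{k+1}=\ell_k^3$, this forces $y_k/\ell_k\to\infty$, a contradiction. Hence (c) fails, by Lemma~\ref{lem:sufficient}.
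\end{example}

\end{document}
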